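\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\inv}{\mathbb{F}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\spn}{\mathfrak{s}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Eul}{\mathrm{Eul}}
\newcommand{\lev}{\mathrm{ev}}
\newcommand{\rev}{\widetilde{\mathrm{ev}}}
\newcommand{\lcoev}{\mathrm{coev}}
\newcommand{\rcoev}{\widetilde{\mathrm{coev}}}

\begin{document}

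\title[Non-pivotal graded categories and spin HQFTs]{Graded fusion categories without pivotal structure and 3-dimensional spin HQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a crossed module. S\"ozer and Virelizier derived a 3-dimensional HQFT with target $B\chi$ from any spherical $\chi$-fusion category whose neutral component has invertible dimension. We remove the spherical and pivotal hypotheses. Over any commutative ring, the existence of duals is enough to obtain a state sum HQFT on spin manifolds, which is theirs in the spherical case. We then prove that, for every $\chi$, the corresponding statement for oriented manifolds is false. This follows from an exact criterion: the invariants of a complex fusion category are those of an oriented TQFT if and only if the category is Morita equivalent to a spherical one.
\end{abstract}

\maketitle
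\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A homotopy quantum field theory (HQFT) with target $X$, in the sense of Turaev \cite{Tu2}, is a TQFT for manifolds equipped with a map to $X$. In dimension 3, a basic source of such theories is the state sum of Turaev--Viro \cite{TV} and Barrett--Westbury \cite{BW}. It treats the case where $X$ is a point, and its input is a spherical fusion category. Turaev and Virelizier \cite{TVi1} extended it to aspherical targets. S\"ozer and Virelizier \cite[Theorems 7.1 and 9.5]{SV1} reached all connected homotopy 2-types: if $\chi$ is a crossed module and $\cc$ is a spherical $\chi$-fusion category whose neutral component $\cc^1_1$ has invertible dimension, then the state sum defines an HQFT with target the classifying space $B\chi$. Later work deals with Hopf algebraic invariants \cite{SV2}, with non-semisimple group-graded categories \cite{CGHP}, and with dimension 4 \cite{Ce}.

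Our subject is the spherical hypothesis. Etingof, Nikshych, and Ostrik \cite{ENO} conjectured that every complex fusion category is pivotal. Lin and Zheng \cite{LZ} have now disproved this, and Lin, Wang, and Zheng \cite{LWZ} have shown that a pivotal fusion category need not admit a spherical structure. So the hypothesis is a real restriction, and we determine what remains of the theorem without it.

We first show that any $\chi$-fusion category $\cc$ with duals, over any commutative ring in which $\dim(\cc^1_1)$ is invertible, defines a state sum HQFT with target $B\chi$ on \emph{spin} manifolds (Theorem~\ref{thm-hqft}). The theory depends only on $\cc$. If $\cc$ has a spherical structure, then the spin structure drops out of the formulas and we recover the HQFT of \cite{SV1}. In general, the invariants $|M,\spn,g|_\cc$ refine those which \cite{SV1} attaches to the sphericalization $\widetilde\cc$ of $\cc$. Namely, over an algebraically closed field of characteristic $\neq 2$ and for $M$ closed and connected,
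$$
|M,g|_{\widetilde\cc}=\frac12\sum_{\spn}|M,\spn,g|_\cc ,
$$
where $\spn$ runs over the spin structures of $M$ (Theorem~\ref{thm-sum}).

One would like to dispense with the spin structure as well. We prove that this is impossible: for every $\chi$, there is a complex $\chi$-fusion category with duals whose invariants are not those of any oriented HQFT (Theorem~\ref{thm-no}). The reason is a converse to the Barrett--Westbury theorem (Theorem~\ref{thm-criterion}). The invariants of a complex fusion category $\dd$ come from an oriented TQFT if and only if $\dd$ is Morita equivalent to a spherical category. The TQFT is not assumed to be extended or to be given by a state sum. We also show that the invariants of $\dd$ are independent of the spin structure if and only if the center of $\dd$ has a ribbon structure with real Gauss sum. This second condition is strictly weaker than the first.

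The closest earlier results concern trivial $\chi$. Douglas, Schommer-Pries, and Snyder \cite{DSS} obtained a framed theory from any complex fusion category through the cobordism hypothesis. Freed, Scheimbauer, and Teleman \cite{FST} proved that it descends to spin manifolds, and they study orientations of fully local theories. Our construction does not use the cobordism hypothesis, and we do not compare it with theirs. The involution $R$ below is the pivotal operator of \cite{ENO,Ba}, and the sphericalization comes from \cite{ENO}. Decompositions over spin structures are familiar for surgery invariants \cite{BBC} and for state sums with a central fermion \cite{BGK}. Gauss sums of the center are used in \cite{LWZ} to exclude pivotal structures. We give our own example because we need the sign of every such sum, and we claim no novelty for the existence of non-pivotal categories.

Section~\ref{sec-alg} contains the algebra. In Section~\ref{sec-graphs}, we evaluate colored graphs in spin 2-spheres. The HQFT is built in Section~\ref{sec-hqft} and compared with oriented theories in Section~\ref{sec-oriented}.

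In all that follows, $\kk$ is a nonzero commutative ring and $\chi\colon E\to H$ is a crossed module. Monoidal constraints are omitted from the formulas.

\section{Rigid $\chi$-fusion categories}\label{sec-alg}

In this section we replace a spherical structure on a category by structures on its individual objects, with no compatibility between them.

\subsection{Definitions}
Let $\cc$ be a $\chi$-fusion category over $\kk$, see \cite[Section 4.10]{SV1}. We recall what this provides. The category $\cc$ is $\kk$-linear and monoidal, its Hom modules are graded by $E$, and composition multiplies degrees. The morphisms of degree $1$ form an $H$-graded monoidal category $\cc^1=\bigoplus_h\cc^1_h$. For $X\in\cc^1_x$ and $Y\in\cc^1_y$, the module $\Hom^e(X,Y)$ is zero unless $y=\chi(e)x$. If $\alpha$ belongs to it and $\beta$ has degree $f$, then $\alpha\otimes\beta$ has degree $e\,{}^x\!f$.

We call $X$ \emph{simple} if $\End^1(X)$ is free of rank one. The unit $\un$ is simple. The simple objects have a set of representatives $I=\amalg_h I_h$ up to isomorphism in $\cc^1$, with each $I_h\subset\cc^1_h$ finite and nonempty, and $\Hom^1(i,j)=0$ for distinct $i,j\in I$. For every object $X$ and $e\in E$, there are finitely many $i_\alpha\in I$, $q_\alpha\in\Hom^e(i_\alpha,X)$, and $p_\alpha\in\Hom^{e^{-1}}(X,i_\alpha)$ with
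\begin{equation}\label{eq-partition}
\sum_\alpha q_\alpha p_\alpha=\id_X,\qquad p_\alpha q_\beta=\delta_{\alpha,\beta}\,\id_{i_\alpha}.
\end{equation}
Hence composition is a perfect pairing between $\Hom^{e^{-1}}(X,i)$ and $\Hom^e(i,X)$, with dual bases the $p_\alpha$ and $q_\alpha$ such that $i_\alpha=i$.

We say that $\cc$ is \emph{rigid} if every object has a left and a right dual in $\cc^1$. This is a property of $\cc$, and we assume it from now on.

\subsection{Spherical objects}
A \emph{two-sided duality} for $X\in\cc^1_x$ consists of an object $X^*$ and of morphisms of degree $1$
$$
\lev\colon X^*\otimes X\to\un,\quad \lcoev\colon\un\to X\otimes X^*,\quad
\rev\colon X\otimes X^*\to\un,\quad \rcoev\colon\un\to X^*\otimes X,
$$
such that the first two, and also the last two, satisfy the zigzag identities. It induces a two-sided duality for $X^*$, with dual $X$. Two-sided dualities for $X$ and $Y$ induce one for $X\otimes Y$ by nesting. For $f\in\End^1(X)$, set
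$$
\tr_l(f)=\lev(\id\otimes f)\rcoev\in\kk,\qquad \tr_r(f)=\rev(f\otimes\id)\lcoev\in\kk .
$$
A \emph{spherical object} is an object $X$ with a two-sided duality such that $\tr_l=\tr_r$ on $\End^1(X)$. We then write $\tr$ for this form and put $\dim(X)=\tr(\id_X)$.

Let $X$ and $Y$ have two-sided dualities. A morphism $f\colon X\to Y$ has a left transpose $Y^*\to X^*$, formed with $\lev$ and $\lcoev$, and a right transpose, formed with $\rev$ and $\rcoev$. Let $R(f)\colon X\to Y$ be the morphism whose left transpose is the right transpose of $f$. In diagrams, $R$ gives a box one full turn. By the zigzag identities, $R$ is a linear bijection which respects composition and monoidal product, and which fixes identities and all four (co)evaluations. It preserves degrees, because ${}^{\chi(e)}e=e$ by the Peiffer identity.

\begin{lem}\label{lem-R}
Let $X$ and $Y$ be spherical objects.
\begin{enumerate}
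\item[(a)] The objects $X^*$ and $X\otimes Y$ are spherical.
\item[(b)] If $q\in\Hom^e(Y,X)$ and $p\in\Hom^{e^{-1}}(X,Y)$, then $\tr(qp)=\tr(p\,R(q))$.
\item[(c)] $R^2=\id$ on $\Hom(Y,X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Transposition exchanges $\tr_l$ and $\tr_r$, so $X^*$ is spherical. Let $f\in\End^1(X\otimes Y)$. Close the strand $X$ on the left and the strand $Y$ on the right. The result equals $\tr_r(f)$ because $X$ is spherical, and it equals $\tr_l(f)$ because $Y$ is spherical. This proves (a).

Sliding $q$ once around the closed strand gives
$$
\tr_r(qp)=\tr_r(p\,R(q)),\qquad \tr_l(qp)=\tr_l(p\,R^{-1}(q)).
$$
This proves (b), and shows that $\tr\bigl(p\,(R(q)-R^{-1}(q))\bigr)=0$ for all $p$. After bending $Y$, the pairing $(p,q)\mapsto\tr_r(pq)$ becomes the composition pairing of $\Hom^{e^{-1}}(X\otimes Y^*,\un)$ with $\Hom^e(\un,X\otimes Y^*)$, which is perfect. Thus $R=R^{-1}$.
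\end{proof}

\subsection{Dimensions}\label{sec-dim}
Let $i$ be simple, with left dual $i^*$ and right dual ${}^*i$. Both duals are simple. The module $\Hom^1(\un,i\otimes i^*)$ has rank one, hence so does $\Hom^1(i\otimes i^*,\un)\cong\Hom^1(i^*,{}^*i)$. So $i^*\cong{}^*i$, and $i$ has a two-sided duality. Up to isomorphism, the only freedom is to replace $(\rev,\rcoev)$ by $(t\,\rev,t^{-1}\rcoev)$ with $t\in\kk^*$. Each trace of $\id_i$ is a perfect pairing of two generators, and so is invertible. Therefore
$$
|i|^2=\tr_l(\id_i)\tr_r(\id_i)\in\kk^*
\qquad\text{and}\qquad
\Delta=\dim(\cc^1_1)=\sum_{i\in I_1}|i|^2
$$
involve no choice. Making $i$ spherical amounts to choosing a square root $\dim(i)$ of $|i|^2$. A \emph{spherical set} is a set of representatives $I$ all of whose elements have been made spherical.

\begin{lem}\label{lem-trace}
Let $I$ be a spherical set.
\begin{enumerate}
\item[(a)] Let $X$ be a spherical object, $f\in\End^1(X)$, and $e\in E$. Write $f_*$ for composition with $f$. Then
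$$
\sum_{i\in I}\dim(i)\,\Tr\bigl(Rf_*\mid\Hom^e(i,X)\bigr)=\tr(f).
$$
\item[(b)] For all $h\in H$, we have $\sum_{i\in I_h}\dim(i)^2=\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq-partition} and Lemma~\ref{lem-R}(b), $\tr(f)=\sum_\alpha\tr(fq_\alpha p_\alpha)=\sum_\alpha\tr(p_\alpha R(fq_\alpha))$. This is (a).

Fix $j\in I_h$. For $i\in I_1$ and $k\in I_h$, the involution $R$ has the same trace $n_{ik}$ on $\Hom^1(k,i\otimes j)$, on its dual $\Hom^1(i\otimes j,k)$, and on $\Hom^1(i,k\otimes j^*)$. Indeed, $R$ commutes with composition and with bending. Compute $\sum_{i,k}\dim(i)\dim(k)n_{ik}$ with (a). Summing first over $k$ gives $\dim(j)\Delta$, and summing first over $i$ gives $\dim(j)\sum_k\dim(k)^2$. This proves (b).
\end{proof}

\section{Colored $\chi$-graphs in spin surfaces}\label{sec-graphs}

Since $R$ may be nontrivial, the value of a diagram depends on how its vertices are turned. Since $R^2=\id$, a spin structure is enough to control this dependence.

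\subsection{Multiplicity modules}
We view a spin structure on an oriented surface as a double cover of the circle bundle of tangent directions, connected over each fiber. The standard one on $\RR^2$ is $\RR^2\times\RR/4\pi\ZZ$. Graphs have smooth edges, with distinct directions at each vertex.

A \emph{$\chi$-graph} \cite[Section 5.3]{SV1} is an oriented graph with labels $\alpha\in H$ on the edges and $\beta\in E$ on the half-edges. If $s_1,\dots,s_n$ are the half-edges at a vertex in clockwise order, starting from any of them, one requires
$$
\chi(\beta(s_1))=\alpha(s_1)^{\varepsilon_1}\cdots\alpha(s_n)^{\varepsilon_n},\qquad
\beta(s_2)={}^{\alpha(s_1)^{-\varepsilon_1}}\beta(s_1),
$$
where $\varepsilon_k=+$ if $s_k$ is incoming and $\varepsilon_k=-$ otherwise. We call the graph \emph{colored} if each edge $s$ carries a spherical object of $\cc^1_{\alpha(s)}$.

Let $v$ be a vertex of a colored $\chi$-graph $G$ in a spin surface. A \emph{marking} at $v$ is a point $m$ of the double cover lying over a direction at $v$ which is not that of a half-edge. List the half-edges $s_1,\dots,s_n$ clockwise from $m$. Let $Y_k$ be the color of $s_k$ if $\varepsilon_k=+$ and its dual otherwise. Set
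$$
\hh_m=\Hom^{\beta(s_1)}(\un,Y_1\otimes\cdots\otimes Y_n).
$$
This module is constant while $m$ stays in one sector. When $m$ moves clockwise across $s_1$ to $m'$, we use the isomorphism
\begin{equation}\label{eq-rho}
\rho\colon\hh_m\to\hh_{m'},\qquad
\rho(u)=(\lev_{Y_1}\otimes\id)(\id_{Y_1^*}\otimes u\otimes\id_{Y_1})\,\rcoev_{Y_1}.
\end{equation}
The composite of $n$ successive maps $\rho$ is given by the same formula with $Y_1\otimes\cdots\otimes Y_n$ in place of $Y_1$. So it is $R^{-1}=R$, and the composite of $2n$ of them is the identity. Hence all the modules $\hh_m$ are identified with a single free module $\hh_v$ of finite rank. The deck transformation acts on $\hh_v$ by $R$. We put $\hh(G)=\bigotimes_v\hh_v$. Lifting of paths transports these modules along any isotopy of $G$.

\subsection{Evaluation of graphs}
Let $G\subset\RR^2$ be in general position. At each vertex take the marking $m=-\pi/2$, bend the half-edges upwards without crossing the downward direction, and insert a box containing a vector of $\hh_m$. Read the resulting diagram from bottom to top, using the dualities of the colors for cups and caps. This gives a linear map $\inv(G)\colon\hh(G)\to\End(\un)$.

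The degree of its values is determined by the labels, and is the grade of $G$ defined in \cite[Section 5.4]{SV1}. A $\chi$-graph in a 2-sphere is \emph{1-spherical} if its grade is $1$ after removal of a point off the graph. This does not depend on the point \cite[Section 5.8]{SV1}.

\begin{lem}\label{lem-eval}
Let $G$ be a 1-spherical colored $\chi$-graph in a spin 2-sphere $S$.
\begin{enumerate}
\item[(a)] Remove a point of $S\setminus G$ and identify the rest with $\RR^2$ as a spin surface. The resulting form $\inv(G)\colon\hh(G)\to\kk$ is independent of these choices and is invariant under isotopy.
\item[(b)] Let $D\subset S$ be a disk whose boundary meets $G$ transversely. Fix vectors at the vertices in $D$. Without changing $\inv$, one can replace $G\cap D$ by a single vertex carrying a vector. This vector depends only on the spin disk $D$ and its contents.
\end{enumerate}
\end{lem}

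\begin{proof}
During a generic isotopy in $\RR^2$, the diagram changes in four ways: two heights are exchanged, a maximum and a minimum appear or cancel, a half-edge passes through a horizontal direction, or a half-edge passes through the downward direction. The first three preserve the value, by the interchange law and the zigzag identities. In the fourth, the value is preserved when the vector in the box is changed by $\rho^{\pm1}$. This is exactly the identification used to define $\hh_v$. So $\inv$ is invariant under planar isotopy.

Two orientation preserving identifications of the punctured sphere with $\RR^2$ are isotopic. The two spin lifts of one identification differ by applying $R$ to every box. This applies $R$ to the value of the diagram, which is a scalar and so is fixed.

Now move the removed point across an edge colored by $X$. The part of $G$ outside a small disk around the crossing point represents an endomorphism $f$ of $X$. It has degree $1$ since $G$ is 1-spherical. The two evaluations are $\tr_l(f)$ and $\tr_r(f)$, which agree. This proves (a).

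For (b), fix a spin identification of $D$ with a standard disk in which all the ends of $G\cap D$ are at the top. The contents of $D$ represent a homogeneous morphism from $\un$ to the product of the colors at the ends. Take it as the vector of the new vertex, and its degree as the $E$-label. By (a), we may compute $\inv$ in a chart which extends the chosen identification, and there the assertion is clear.
\end{proof}

\section{The state-sum spin HQFT with target $B\chi$}\label{sec-hqft}

In this section, $\cc$ is a rigid $\chi$-fusion category such that $\Delta=\dim(\cc^1_1)$ is invertible in $\kk$.

\subsection{Spin HQFTs}
We use the cobordism category of \cite[Section 8.4]{SV1}. Its objects are the \emph{$\chi$-surfaces}. These are closed oriented surfaces $\Sigma$ with a cell decomposition and a homotopy class of maps to $B\chi$ sending the vertices to the basepoint and the edges into $BH$. The graph $A\subset\Sigma$ dual to the decomposition is then a $\chi$-graph \cite[Section 9.1]{SV1}. Morphisms are 3-dimensional cobordisms $M$ with a compatible homotopy class $g$ of maps to $B\chi$.

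Equip each $\Sigma\times\RR$ and each $M$ with a spin structure, together with identifications of these structures over collars of $\partial M$. Equivalences of cobordisms must lift to the spin structures and respect the identifications. We obtain a symmetric monoidal category. A \emph{spin HQFT with target $B\chi$} is a symmetric strong monoidal functor from this category to $\kk$-modules.

\begin{thm}\label{thm-hqft}
The state sum below defines a spin HQFT $|\cdot|_\cc$ with target $B\chi$, which depends only on $\cc$ up to canonical isomorphism. For any spherical structure on $\cc$, it is isomorphic to the HQFT of \cite[Theorem 9.5]{SV1} composed with the functor which forgets spin structures.
\end{thm}

In particular, the invariants of closed manifolds in \cite{SV1} do not depend on the spherical structure. Theorem~\ref{thm-hqft} is proved in Section~\ref{sec-proof-hqft}. Until then, we assume that spherical sets exist, that is, that all the $|i|^2$ are squares in $\kk$.

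\subsection{Skeletons}
A skeleton of $M$ is a stratified 2-polyhedron $P\subset M$ with oriented regions, whose complement consists of $|M\setminus P|$ open or half-open balls. Near $\partial M$ it is a product. A region which meets $\partial M$ is a disk meeting it in one edge, and the other regions are called \emph{inner}. We take skeletons to be smooth away from the vertices, with distinct tangent half-planes along each edge. In dimension 3 this is no loss of generality.

A \emph{$\chi$-skeleton} of $(M,g)$ also has $H$-labels on the regions and $E$-labels along the edges, which encode $g$. We only need the following facts from \cite[Sections 6 and 9]{SV1}. Every $(M,g)$ has a $\chi$-skeleton $P$. The labels make the link $\Gamma_x$ of each interior vertex $x$ a 1-spherical $\chi$-graph, and they make $\partial P$ the $\chi$-graph of the boundary. Gluing $\chi$-skeletons along a boundary graph, which is then erased, gives a $\chi$-skeleton of the glued cobordism. Finally, by \cite[Lemmas 6.4 and 9.2]{SV1}, any two $\chi$-skeletons of $(M,g)$ are related by isotopies and by the following moves in the interior of $M$ and their inverses.
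\begin{itemize}
\item[$T_0$:] Attach a disk $D_+$ to a region along the boundary of a small disk $D_-$ in that region. The circle $\partial D_-$ becomes a loop edge with one vertex.
\item[$T_1$:] Draw in a region a 2-valent edge with $E$-label $1$ between distinct vertices.
\item[$T_2$:] Contract an edge with distinct endpoints.
\item[$T_3$:] Push a branch at a vertex $x$ across a small disk $D$ in a neighboring branch, where $x\in\partial D$. Then $D$ becomes a region and $\partial D$ a 3-valent loop edge. In $\Gamma_x$, two parallel strands now merge into one edge lying in $D$ and split again.
\end{itemize}

\subsection{The state sum}
Let $P$ be a $\chi$-skeleton of $(M,g)$ and let $\spn$ be a spin structure on $M$. Choose a spherical set for each region, possibly a different one for each. A \emph{coloring} $c$ assigns to each region $r$ an element $c(r)$ of its set whose degree is the $H$-label of $r$. Put
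$$
\dim(c)=\prod_r\dim(c(r))^{\Eul(r)},
$$
where $\Eul$ is the Euler characteristic.

Every cooriented surface in $M$ inherits a spin structure. As in \cite[Section 6.2]{SV1}, we orient such a surface, and its intersection with $P$, as boundaries of the side into which the coorientation points. Let $e$ be an oriented interior edge. A small transverse disk cooriented by $e$ meets $P$ in a colored star. Let $\hh(e)$ be the multiplicity module of its vertex. Transport along $e$ makes it independent of the disk.

Coorient link spheres outwards. Lemma~\ref{lem-eval} gives, for each interior vertex $x$, a linear form $\inv(\Gamma_x)$ on the tensor product of the modules $\hh(e)$ over the edges leaving $x$. Likewise, the link of an interior point of $e$ is a 1-spherical graph with two vertices, and its value is a pairing
$$
\omega_e\colon\hh(e)\otimes\hh(-e)\to\kk .
$$
It is preserved by transport along $e$. For suitable markings it is a composition pairing, so it is perfect. Let $*_e\in\hh(e)\otimes\hh(-e)$ be its inverse.

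Apply $\bigotimes_x\inv(\Gamma_x)$ to $\bigotimes_e *_e$, where $e$ runs over the unoriented interior edges. The result $|c|$ lies in the tensor product of the modules $\hh(e)$ over the edges leaving $\partial M$. Given a coloring $d$ of the regions meeting $\partial M$, set
\begin{equation}\label{eq-sum}
|M,\spn,g,d|_\cc=\Delta^{-|M\setminus P|}\sum_{c\text{ extending }d}\dim(c)\,|c| .
\end{equation}
For closed $M$ this is a scalar $|M,\spn,g|_\cc$. The graphs dual to a given cell decomposition of $\partial M$ form a contractible space. So transport canonically identifies the modules in which \eqref{eq-sum} lies for different $P$.

\begin{lem}\label{lem-invariance}
The vector \eqref{eq-sum} depends neither on $P$ nor on the spherical sets chosen for the inner regions.
\end{lem}

\subsection{Proof of Lemma~\ref{lem-invariance}}\label{sec-proof-inv}
All the signs in the proof come from one computation. Let $\ell\subset M$ be a smooth oriented circle along which some colored sheets meet, each sheet closing up after one turn. The tangent to $\ell$ and one of the sheets determine a loop of frames. Let $\epsilon(\ell)\in\ZZ/2$ be the monodromy of the spin cover along this loop.

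\begin{claim}\label{claim-circle}
{\rm (a)} Subdivide $\ell$ by at least one vertex. Put the form $\omega\circ(\varphi\otimes\id)$ at one vertex, where $\varphi$ is an endomorphism of the multiplicity module, and put $\omega$ at the others. Contraction with the vectors $*_e$ gives $\Tr(R^{\epsilon(\ell)}\varphi)$.

{\rm (b)} If $r\subset M$ is a smooth compact oriented surface, then $\sum_{\ell\subset\partial r}\epsilon(\ell)\equiv\Eul(r)$ modulo $2$.
\end{claim}

\begin{proof}
Since $*_e$ is inverse to $\omega$, the contraction is the trace of $\varphi$ composed with transport around $\ell$. A marking kept in a fixed sector comes back to itself if $\epsilon(\ell)=0$, and to its image under the deck transformation otherwise. So this transport is $R^{\epsilon(\ell)}$.

For (b), take a vector field on $r$ which is tangent to $\partial r$ and nonzero there, and whose zeros are nondegenerate. It pulls the spin cover back to a double cover of the complement of the zeros, with nontrivial monodromy around each zero. So $\sum\epsilon(\ell)$ has the parity of the number of zeros, which is that of $\Eul(r)$.
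\end{proof}

\emph{Change of spherical set.} Let $r$ be an inner region. Replacing $c(r)$ by an isomorphic spherical object changes nothing. By Section~\ref{sec-dim}, it remains to multiply the morphisms $\rev$ and $\rcoev$ of $c(r)$ by some $t$ with $t^2=1$. Let $J_t$ be the unit object with $\lev=\lcoev=1$ and $\rev=\rcoev=t$.

The modules $\hh_m$ do not change, and the map \eqref{eq-rho} is multiplied by $t$ when $s_1$ lies in $r$. Thus $\hh_v$ is replaced by $\hh_v\otimes\bigotimes_s\Lambda_s$, where $s$ runs over the half-edges at $v$ lying in $r$. Here $\Lambda_s$ is the module of the half-edge $s$ taken alone and colored by $J_t$. It has rank one, and $R$ acts on it by $t$.

The value of a diagram is multiplied by $t$ for each $\rev$ or $\rcoev$ on an edge lying in $r$. In other words, $\inv$ is tensored with the values of these edges, each taken alone as an arc colored by $J_t$. This applies to the graphs $\Gamma_x$ and to those defining $\omega_e$. Hence $|c|$ acquires one factor for each boundary circle $\ell$ of $r$, namely the contraction along $\ell$ of a single sheet colored by $J_t$. Push $\ell$ slightly into $r$ to make it smooth. By Claim~\ref{claim-circle}, the factor is $t^{\epsilon(\ell)}$, and the product of the factors is $t^{\Eul(r)}$. Since $\dim(c)$ is also multiplied by $t^{\Eul(r)}$, the term $\dim(c)|c|$ is unchanged.

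\emph{Isotopy.} Invariance follows from Lemma~\ref{lem-eval}(a).

\emph{The move $T_1$.} If the new edge $e$ separates two distinct regions, at least one of them is inner. So we may use the same spherical set on both sides. Then $\hh(e)=0$ unless both sides have the same color $i$. In that case the coevaluations of $i$ define a basis vector of $\hh(\pm e)$, independent of the marking. A 2-valent vertex carrying this vector can be erased from any graph. In particular $\omega_e$ takes the value $\dim(i)$ on these vectors, and $|c|$ is multiplied by $\dim(i)^{-1}$. Cutting along $e$ raises the Euler characteristic by one, which compensates for this.

\emph{The move $T_2$.} Let $e$ go from $x$ to $x'$, and let $N$ be a regular neighborhood of $e$. The link of the new vertex is $\partial N\cap P$. A disk transverse to $e$ cuts $N$ into balls $N_x$ and $N_{x'}$, whose boundaries carry $\Gamma_x$ and $\Gamma_{x'}$. It also cuts $\partial N$ into two disks.

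Fix vectors at the vertices of $\partial N\cap P$. By Lemma~\ref{lem-eval}(b), we may replace the contents of the two disks by single vertices carrying vectors $u$ and $u'$. Now $\partial N_x$ and $\partial N_{x'}$ carry standard graphs with two vertices. Fill each of them by the product of a star with an interval, agreeing with $P$ near the cutting disk. Then $\partial N_x$, $\partial N_{x'}$, and $\partial N$ are all isotopic to links of points on one edge. By 1-sphericity, the $E$-labels of the new vertices are those of this edge. So $u\in\hh(-e)$ and $u'\in\hh(e)$, and the three spheres have the values
$$
\omega_e(\,\cdot\,,u),\qquad\omega_e(u',\,\cdot\,),\qquad\omega_e(u',u).
$$
Contracting the first two with $*_e$ gives the third. The other factors of \eqref{eq-sum} do not change.

\emph{The move $T_3$.} Let $X$ be the monoidal product of the colors of the two parallel strands, dualized according to their orientations. Outside a small disk containing these strands, $\Gamma_x$ represents some $f\in\End^1(X)$ once vectors are fixed at its vertices. Its value is $\tr(f)$.

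After the move, the link is a theta graph with the box $f$ inserted on two of its edges. Let $i$ be the color of $D$ or its dual, according to the orientation of $D$. Note that the duals of the elements of a spherical set again form one. Bending the leg $i$ identifies the module at one vertex of the theta graph with $\Hom^e(i,X)$, compatibly with $R$, for an element $e\in E$ fixed by the labels. Absorbing the box into this vertex shows that the link has the value $\omega\circ(f_*\otimes\id)$, where $\omega$ is the value of the plain theta graph.

Fill the plain theta graph by the product of a tripod with an interval. This closes the loop edge into a smooth circle $\ell$ with three sheets, one of which is the disk $D$. By Claim~\ref{claim-circle}, $\epsilon(\ell)=1$ and the contraction along the loop is $\Tr(Rf_*)$. The region $D$ has weight $\dim(i)$, and the other Euler characteristics are unchanged. The degree prescribed for $i$ is the only one for which $\Hom^e(i,X)$ can be nonzero. So by Lemma~\ref{lem-trace}(a), the sum over the colors of $D$ is $\tr(f)$.

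\emph{The move $T_0$.} Let $j$ be the color of the old region and $k$ that of $D_+$. The previous computation applies with $D=D_-$ and $f=\id$. Thus the sum over the colors of $D_-$ is $\dim(j)\dim(k)$. Summing over $k$ with weight $\dim(k)$ gives $\dim(j)\Delta$, by Lemma~\ref{lem-trace}(b). This factor is cancelled, because the old region has lost a disk and there is one more ball. \qed

\subsection{Proof of Theorem~\ref{thm-hqft}}\label{sec-proof-hqft}
We first keep the assumption that spherical sets exist, and follow the scheme of \cite[Sections 9.6 and 9.7]{SV1}. Decorate each spin $\chi$-surface $\Sigma$ by choosing a spherical set for every edge of its graph $A$. For a coloring $d$ of $A$, let $\hh(\Sigma,d)$ be the tensor product of the modules of the downward oriented edges of $A\times\RR\subset\Sigma\times\RR$. The pairings $\omega$ identify the same product for upward edges with $\hh(\Sigma,d)^*$. Put $|\Sigma|^\circ=\bigoplus_d\hh(\Sigma,d)$.

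For a cobordism $\xi=(M,\spn,g)\colon\Sigma_0\to\Sigma_1$, define $|\xi|^\circ\colon|\Sigma_0|^\circ\to|\Sigma_1|^\circ$ by the matrix entries
$$
\frac{\Delta^{v(\Sigma_1)}}{\dim(d_1)}\,|M,\spn,g,d_0\cup d_1|_\cc\in\hh(\Sigma_0,d_0)^*\otimes\hh(\Sigma_1,d_1).
$$
Here $v(\Sigma)$ is the number of components of $\Sigma\setminus A$, and $\dim(d)$ is the product of the dimensions of the colors of the edges.

Glue two cobordisms and their skeletons along $\Sigma$. The number of balls drops by $v(\Sigma)$. At each edge of $A$, two regions merge and the Euler characteristic drops by one. At each vertex of $A$, two edges merge, and contracting their vectors $*$ with $\omega$ gives the vector $*$ of the merged edge. Hence $|\xi'\xi|^\circ=|\xi'|^\circ|\xi|^\circ$. Let $|\Sigma|_\cc$ be the image of the idempotent $|\id_\Sigma|^\circ$, and let $|\xi|_\cc$ be the restriction of $|\xi|^\circ$. All these constructions take disjoint unions to unordered tensor products, so we obtain a symmetric strong monoidal functor.

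Lemma~\ref{lem-invariance} allows different decorations at the two ends of a cylinder. Such cylinders give isomorphisms between the modules attached to different decorations. These isomorphisms are natural, monoidal, and compatible with composition. So the functor depends only on $\cc$.

Now let $\kk$ be arbitrary. The algebra $K=\kk[\delta_i:i\in I]/(\delta_i^2-|i|^2)$ is a nonzero free $\kk$-module, hence is faithfully flat. Extending the Hom modules to $K$ gives a rigid $\chi$-fusion category with a spherical set, and so a spin HQFT over $K$. The construction commutes with extension of scalars. Over $K\otimes_\kk K$ there are two spherical sets, and cylinders identify the two resulting functors. This identification satisfies the cocycle condition over $K\otimes_\kk K\otimes_\kk K$. By faithfully flat descent, the modules, the maps, and the monoidal constraints descend to $\kk$. If $\kk$ already contains the square roots, cylinders identify the result with the previous functor.

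Finally, suppose that $\cc$ is spherical, and give all colors the dualities of $\cc$. Then $R=\id$, so the two lifts of a marking play the same role. The modules $\hh_v$, the forms $\inv$, and the vectors $*_e$ become those of \cite[Section 5]{SV1}. The formulas above become those of \cite[Section 9]{SV1}. \qed

\subsection{Summing over spin structures}
Assume that $\kk$ is an algebraically closed field of characteristic $\neq2$. The \emph{sphericalization} $\widetilde\cc$ is the category of spherical objects and $R$-invariant morphisms. Each $i\in I$ gives two simple objects of $\widetilde\cc$, with opposite dimensions. Passing from one to the other changes the sign of $R$ on $\Hom(i,X)$. Choosing the $q_\alpha$ in \eqref{eq-partition} to be eigenvectors of $R$, we see that $\widetilde\cc$ is a spherical $\chi$-fusion category. Its neutral component has dimension $2\Delta$.

\begin{thm}\label{thm-sum}
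For $M$ closed and connected, $\sum_\spn|M,\spn,g|_\cc=2\,|M,g|_{\widetilde\cc}$, where $\spn$ runs over the isomorphism classes of spin structures on $M$.
\end{thm}

\begin{proof}
Let $P$ be the 2-skeleton of a triangulation with $n_k$ simplices of dimension $k$. Fix a spherical set and a spin structure $\spn$. For a cochain $z\in C^1(M;\ZZ/2)$, define $|c|_z$ like $|c|$, with $(R^{z(e)}\otimes\id)(*_e)$ in place of $*_e$.

The multiplicity modules for $\widetilde\cc$ are the $R$-invariant parts of the modules $\hh(e)$. Since $\omega_e$ is invariant under $R\otimes R$, the contraction vectors for $\widetilde\cc$ are $(\frac12(1+R)\otimes\id)(*_e)$. A coloring for $\widetilde\cc$ is a coloring $c$ for $\cc$ together with a sign $t_r$ for each region. By the first step of Section~\ref{sec-proof-inv}, where $R$ acts by $t_r$ on each $\Lambda_s$, its contribution is
$$
2^{-n_1}\sum_z\dim(c)\,|c|_z\prod_r t_r^{z(\partial r)} .
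$$
Summing over the signs kills the terms where $z$ is not a cocycle, and multiplies the others by $2^{n_2}$.

If $z$ is a cocycle, then $|c|_z$ is the value of $|c|$ for the spin structure $\spn+[z]$. Indeed, this structure agrees with $\spn$ near the vertices, and its transport along $e$ differs by $z(e)$ deck transformations. Each cohomology class contains $2^{n_0-1}$ cocycles. Taking into account the factor $(2\Delta)^{-n_3}$, we get
$$
|M,g|_{\widetilde\cc}=2^{\,n_0-n_1+n_2-n_3-1}\sum_{[z]}|M,\spn+[z],g|_\cc .
$$
We conclude because $\Eul(M)=0$.
\end{proof}

\section{Comparison with oriented theories}\label{sec-oriented}

From now on $\kk=\CC$. A fusion category $\dd$ is a rigid $\chi$-fusion category for the trivial crossed module, and all its numbers $|i|^2$ are positive \cite[Theorem 2.3]{ENO}. So it has invariants $|M,\spn|_\dd$. Oriented TQFTs take values in complex vector spaces.

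\subsection{The criterion}
Let $\bb$ be a modular category, with dimensions $d_X$ and twists $\theta_X$. Its \emph{Gauss sum} is $\gamma=\sum_X d_X^2\theta_X$, where $X$ runs over the simple objects, and $|\gamma|^2=\dim(\bb)$. If $\gamma$ is real, the Reshetikhin--Turaev construction gives an oriented TQFT $\tau_\bb$ without anomaly \cite{Tu1}. If $M$ is obtained by surgery on a framed link $L\subset S^3$ with $n$ components, then
$$
\tau_\bb(M)=\gamma^{-n-1}\langle L;\Omega,\dots,\Omega\rangle,\qquad\Omega=\sum_Xd_XX,
$$
where the bracket is the invariant of colored links. We write $b(M)$ for the dimension of $H^1(M;\ZZ/2)$, and $Z(\dd)$ for the Drinfeld center of $\dd$.

\begin{thm}\label{thm-criterion}
Let $\dd$ be a fusion category over $\CC$.

{\rm (a)} The number $|M,\spn|_\dd$ is independent of $\spn$ for every closed $M$ if and only if $Z(\dd)$ has a ribbon structure with real Gauss sum. If $\bb$ is $Z(\dd)$ with such a structure and $\eta=\pm1$ is the sign of its Gauss sum, then for connected $M$,
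\begin{equation}\label{eq-kervaire}
|M,\spn|_\dd=\eta^{1+b(M)}\,\tau_\bb(M).
\end{equation}

{\rm (b)} The following are equivalent:
\begin{enumerate}
\item[(i)] there is an oriented TQFT $W$ with $W(M)=|M,\spn|_\dd$ for all closed $(M,\spn)$;
\item[(ii)] $Z(\dd)$ has a ribbon structure with positive Gauss sum;
\item[(iii)] $\dd$ is Morita equivalent to a spherical fusion category.
\end{enumerate}
\end{thm}

The proof occupies Section~\ref{sec-proof-criterion}. The exponent $1+b(M)$ is the mod 2 semicharacteristic of $M$; compare the invertible spin theory of order two in \cite{FST}.

\subsection{Example}\label{sec-example}
We construct a fusion category whose center has ribbon structures, all with negative Gauss sum. We use the following facts from \cite[Sections 3 and 5]{DMNO}. Let $A$ be a connected \'etale algebra in a nondegenerate braided fusion category $\bb$, with category of modules $\bb_A$ and category of local modules $\bb_A^0$. Then $Z(\bb_A)\simeq\bb\boxtimes(\bb_A^0)^{\mathrm{rev}}$, and $\bb^0_A$ is Witt equivalent to $\bb$. The Witt class of $\bb$ is trivial if and only if $\bb$ is the center of a fusion category.

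Put $\zeta=e^{2\pi i/16}$. For $n\in\{3,7\}$, let $\bb_n$ be the modular category of $\mathfrak{sp}_{2n}$ at level $n+1$, and let $N=\dim\mathfrak{sp}_{2n}\in\{21,105\}$. The central charge is $N/2$, so the Gauss sum is $\zeta^N\sqrt{\dim\bb_n}$, see \cite{BK}. The only nontrivial invertible object has highest weight $(n+1)\varpi_n$, by \cite{Fu}. Its conformal weight $n(n+1)/4$ is an integer, so its twist is $1$.

The adjoint representation gives a conformal embedding into $\mathfrak{so}_N$ at level $1$. Hence there is a connected \'etale algebra $A_n\in\bb_n$ whose local modules form the category $\mathcal I_n$ of $\mathfrak{so}_N$ at level $1$, see \cite[Section 6]{DMNO} and \cite{HKL}. The simple objects $\un,\psi,s$ of $\mathcal I_n$ have dimensions $1,1,\sqrt2$ and twists $1,-1,\zeta^N$, and $\psi\otimes s\cong s$. The formula for the center shows that $2\sqrt{\dim\bb_n}$ is the dimension of the fusion category $(\bb_n)_{A_n}$. So all its Galois conjugates are positive.

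Let $\sigma$ be an automorphism of $\CC$ with $\sigma(\zeta)=\zeta^{11}$. Then $\sigma(\sqrt2)=-\sqrt2$. Set
$$
\bb=\bb_3\boxtimes\bb_7^{\sigma}.
$$
Its Gauss sum is a positive multiple of $\zeta^{21+11\cdot105}=-1$. Any other ribbon structure on $\bb$ is obtained by multiplying the twist by a monoidal automorphism of the identity. Such an automorphism is the monodromy with an invertible object $y$, see \cite[Section 8.22]{EGNO}. The new twist of $X$ is then $\theta_{y\otimes X}/\theta_y=\theta_{y\otimes X}$, and $d_X^2$ is unchanged. So every ribbon structure on $\bb$ has the same negative Gauss sum.

The category $\bb$ is Witt equivalent to $\mathcal I_3\boxtimes\mathcal I_7^\sigma$. There $\psi\boxtimes\psi$ has dimension and twist $1$, so $\un\oplus(\psi\boxtimes\psi)$ is an \'etale algebra. Its local modules form a nondegenerate category of Frobenius--Perron dimension $4$. The object $s\boxtimes s$ underlies an invertible local module, of dimension $\sqrt2\cdot(-\sqrt2)/2=-1$ and twist $\zeta^{21+11\cdot105}=-1$. The self-braiding of this module is the quotient of these two numbers, which is $1$. So it generates a Tannakian subcategory of Frobenius--Perron dimension $2$, and the Witt class is trivial. Therefore $\bb\simeq Z(\dd)$ for some fusion category $\dd$.

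By Theorem~\ref{thm-criterion}, the invariants of $\dd$ are $(-1)^{1+b(M)}\tau_\bb(M)$. They do not depend on the spin structure, and yet no oriented TQFT produces them. It follows that spin structures cannot be removed from Theorem~\ref{thm-hqft}, whatever the target.

\begin{thm}\label{thm-no}
For every crossed module $\chi$, there is a rigid $\chi$-fusion category $\cc$ over $\CC$ such that no oriented HQFT $W$ with target $B\chi$ satisfies $W(M,g)=|M,\spn,g|_\cc$ for all closed $(M,\spn,g)$.
\end{thm}

\begin{proof}
Take $\dd$ as above. Let the objects of $\cc$ be the pairs $(X,x)$ with $X\in\dd$ and $x\in H$. Let $\Hom^e((X,x),(Y,y))$ be $\Hom_\dd(X,Y)$ if $y=\chi(e)x$ and zero otherwise. The composition and the monoidal product come from those of $\dd$ and of the 2-group of $\chi$. Then $\cc$ is a rigid $\chi$-fusion category with $\cc^1_1=\dd$. If $g$ is constant, all labels may be taken trivial, and so $|M,\spn,g|_\cc=|M,\spn|_\dd$. Restricting $W$ to constant maps would give an oriented TQFT with these invariants, which does not exist.
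\end{proof}

\subsection{Proof of Theorem~\ref{thm-criterion}}\label{sec-proof-criterion}
We use four known results.
\begin{enumerate}
\item[(F1)] The center of a spherical fusion category $\mathcal S$ is modular with Gauss sum $\dim(\mathcal S)$, by \cite{Mu1}, and $|M|_{\mathcal S}=\tau_{Z(\mathcal S)}(M)$, by \cite{TVi2}.
\item[(F2)] If $A$ is an \'etale algebra in $Z(\mathcal S)$, then $Z(\mathcal S_A)\simeq Z(\mathcal S)^0_A$, by \cite{Sc}. For $A=\un\oplus y$ with $y$ invertible, a module is local if and only if it has trivial monodromy with $y$.
\item[(F3)] A modular category is the Deligne product of any modular subcategory with its centralizer \cite{Mu2}.
\item[(F4)] Two fusion categories are Morita equivalent if and only if their centers are braided equivalent \cite[Section 8.12]{EGNO}.
\end{enumerate}

Put $\Delta=\dim(\dd)$ and $\zz=Z(\widetilde\dd)$. The Gauss sum of $\zz$ is $\gamma=2\Delta$. The object $J=J_{-1}$ of Section~\ref{sec-proof-inv}, with the identity maps of $\dd$ as half-braiding, belongs to $\zz$. It has order two, trivial self-braiding, and $d_J=\theta_J=-1$. Tensoring with $J$ changes the sign of dimensions, so it fixes no simple object. Let $\zz=\zz_0\oplus\zz_1$ be the grading given by the monodromy with $J$.

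The eigenspace of $R$ on $\Hom_\dd(X,Y)$ for the eigenvalue $-1$ is $\Hom_{\widetilde\dd}(X,J\otimes Y)$. Hence $\dd$ is the category of modules over $\un\oplus J$ in $\widetilde\dd$. By (F2), taking free modules is a braided functor $\Phi\colon\zz_0\to Z(\dd)$. On simple objects it is surjective, with fibers $\{X,J\otimes X\}$.

Call $m\in\zz_1$ \emph{special of sign $\eta$} if $m\otimes m\cong\un$ and $\theta_m=\eta\in\{\pm1\}$.

\begin{claim}\label{claim-split}
If $m$ is special of sign $\eta$, then $\zz=\bb\boxtimes\pp$, where $\pp$ is generated by $J$ and $m$. Moreover $\Phi\colon\bb\to Z(\dd)$ is an equivalence, and $\bb$ has Gauss sum $\eta\Delta$. Every ribbon structure on $Z(\dd)$ with real Gauss sum arises in this way.
\end{claim}

\begin{proof}
The category $\pp$ is modular, with twists $1,-1,\eta,\eta$ and Gauss sum $2\eta$. Let $\bb$ be its centralizer. By (F3), $\zz=\bb\boxtimes\pp$ and $\zz_0=\bb\boxtimes\langle J\rangle$. The first assertions follow.

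Conversely, let $\theta'$ be a ribbon twist on $Z(\dd)$ with Gauss sum $\eta\Delta$. The numbers $\theta_X/\theta'_{\Phi(X)}$ define a monoidal automorphism of the identity of $\zz_0$ which takes the same value on $X$ and $X^*$. So they define a $\ZZ/2$-grading, in which $J$ is odd. The even part $\bb$ is ribbon equivalent to $(Z(\dd),\theta')$ through $\Phi$. By (F3), $\zz=\bb\boxtimes\pp$ with $\pp$ modular and $\pp\cap\zz_0=\langle J\rangle$. Thus $\pp\cap\zz_1$ has Frobenius--Perron dimension $2$. As $J$ acts freely, its simple objects are two invertible objects $m$ and $J\otimes m$. The Gauss sum of $\pp$ is $2\theta_m$, so $\theta_m=\eta$. Then $\theta_{m\otimes m}=\theta_m^4=1$, which forces $m\otimes m\cong\un$.
\end{proof}

Let $M$ be obtained by surgery on a framed link $L$ with $n$ components and linking matrix $Q$. Write $\Omega=\Omega_0+\Omega_1$ according to the grading of $\zz$. For $c\in(\ZZ/2)^n$, set
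$$
\tau(L,c)=2\gamma^{-n-1}\langle L;\Omega_{c_1},\dots,\Omega_{c_n}\rangle .
$$
Each $\Omega_{c_j}$ is invariant under multiplication by $d_JJ$. On the other hand, this operation multiplies the bracket by $(-1)^{Q_{jj}+(Qc)_j}$. So $\tau(L,c)=0$ unless $c$ is \emph{characteristic}, that is, $(Qc)_j\equiv Q_{jj}$ modulo $2$ for all $j$. There are $2^{b(M)}$ characteristic vectors, as many as spin structures.

\begin{claim}\label{claim-moments}
The number $|M,\spn|_\dd$ is independent of $\spn$ if and only if $\tau(L,c)$ is independent of the characteristic vector $c$. In that case the two numbers are equal.
\end{claim}

\begin{proof}
Theorem~\ref{thm-sum} and (F1) give
\begin{equation}\label{eq-first}
\sum_\spn|M,\spn|_\dd=\sum_c\tau(L,c).
\end{equation}
We apply this to $\dd'=\dd\boxtimes\overline\dd$, where the bar denotes complex conjugation. With a product spherical set the state sum factors, so $|M,\spn|_{\dd'}$ is the squared modulus of $|M,\spn|_\dd$.

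In $\dd'$, the $R$-invariant morphisms are spanned by products of eigenvectors of $R$ with equal eigenvalues. So the sphericalization of $\dd'$ is the category of modules over $\un\oplus(J\boxtimes\overline J)$ in the product of the sphericalizations of $\dd$ and $\overline\dd$. By (F2), its center receives a ribbon functor from $(\zz_0\boxtimes\overline\zz_0)\oplus(\zz_1\boxtimes\overline\zz_1)$ which is surjective and two-to-one on simple objects. Therefore, for $\dd'$, the color $\Omega_\varepsilon$ is replaced by the image of $\frac12\Omega_\varepsilon\boxtimes\overline\Omega_\varepsilon$, and $\gamma$ is replaced by $\gamma^2/2$. Thus $\tau(L,c)$ is replaced by its squared modulus.

So the two families of numbers have the same size, the same sum, and the same sum of squared moduli. They have the same mean and variance, and the claim follows.
\end{proof}

\emph{Sufficiency in (a), and (ii)$\Rightarrow$(i).} Let $\bb$ and $\eta$ be as in (a), and write $\zz=\bb\boxtimes\pp$ as in Claim~\ref{claim-split}. For characteristic $c$, the factor $\pp$ contributes to the bracket the sum
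$$
\sum_{y\in(\ZZ/2)^n}\eta^{c\cdot Qc}(-1)^{y\cdot Qy+y\cdot Qc}=2^n\eta^{c\cdot Qc}.
$$
A symmetric form over $\ZZ/2$ is an orthogonal sum of a zero form, forms of rank one, and hyperbolic planes. Hence $c\cdot Qc$ has the parity of the rank of $Q$ modulo $2$, which is $n-b(M)$. We get $\tau(L,c)=\eta^{1+b(M)}\tau_\bb(M)$. By Claim~\ref{claim-moments}, this proves \eqref{eq-kervaire}. For $\eta=1$ it gives (i), with $W=\tau_\bb$.

\emph{A family of test manifolds.} Let $K$ be a distinguished oriented component of a framed link. Consider the following modifications near a small arc of $K$.
\begin{itemize}
\item A \emph{handle}: add two $0$-framed circles forming Borromean rings with the arc.
\item A \emph{$k$-clasp}, for $k\in\{2,4\}$: add a $0$-framed unknot, join $K$ by $k$ parallel untwisted bands to $k$ coherently oriented meridians of this unknot, and add a $0$-framed circle around each band.
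\end{itemize}
Color $K$ by a simple object $X$ of $\zz$, and each new component by $\gamma^{-1}\Omega$. An $\Omega$-colored circle acts on the strands passing through it as $\gamma^2$ times the projection onto the $\un$-isotypic part, see \cite{BK}. In particular, it cuts two antiparallel strands colored by $X$ at the cost of a factor $\gamma^2/d_X$. So a handle multiplies the bracket by $\gamma^2/d_X^2$, and a $k$-clasp multiplies it by $2^{k+1}\lambda_k(X)$, where
$$
\lambda_k(X)=\Delta^{k+1}\,d_X^{-k}\,\dim\Hom(\un,X^{\otimes k}).
$$
These numbers detect objects of order at most two:
\begin{equation}\label{eq-detect}
\lambda_2(X)=\Delta^3\ \text{ and }\ \lambda_4(X)=\Delta^5
\quad\Longrightarrow\quad X\otimes X\cong\un .
\end{equation}
Indeed, the first equality forces $X\cong X^*$ and $d_X^2=1$. The second then says that $\End(X\otimes X)$ has dimension one.

For integers $a,u,v\geq0$, start from an unknot $K$ with framing $a$. Add one handle, $u$ clasps with $k=2$, and $v$ clasps with $k=4$. Call the link $L_{a,u,v}$ and the surgered manifold $M_{a,u,v}$. There are $2+3u+5v$ components besides $K$. All entries of the linking matrix are even, except possibly the framing $a$. So every $c$ is characteristic if $a$ is even, and exactly those with $c_K=1$ are characteristic if $a$ is odd. By the computation above, the mean of $\tau(L_{a,u,v},c)$ over all $c$ with $c_K=\varepsilon$ is
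$$
\mu_\varepsilon(a,u,v)=\frac12\sum_{X\in\zz_\varepsilon}\theta_X^{\,a}\,\lambda_2(X)^u\,\lambda_4(X)^v ,
$$
where $X$ runs over the simple objects. Recall that the functions $(a,u,v)\mapsto x^ay^uz^v$ attached to distinct triples $(x,y,z)\in\CC^3$ are linearly independent.

\emph{Necessity in (a).} Suppose that the invariants do not depend on $\spn$. By Claim~\ref{claim-moments}, $\mu_0(2a,u,v)=\mu_1(2a,u,v)$ for all $a,u,v$. So the triples $(\theta_X^2,\lambda_2(X),\lambda_4(X))$ form the same multiset for $\zz_0$ and for $\zz_1$. The unit gives the triple $(1,\Delta^3,\Delta^5)$. By \eqref{eq-detect}, $\zz_1$ contains a special object, and Claim~\ref{claim-split} applies.

\emph{(i)$\Rightarrow$(ii).} Let $W$ be as in (i). By Claim~\ref{claim-moments},
\begin{equation}\label{eq-W}
W(M_{a,u,v})=\mu_1(a,u,v)\qquad\text{for all }a,u,v.
\end{equation}
By \eqref{eq-first}, $W(S^3)=\Delta^{-1}$ and $W(S^1\times S^2)=1$. So $W(S^2)$ is a line, and taking a connected sum with a closed connected manifold $Y$ multiplies the values of $W$ by $\Delta W(Y)$.

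The product of a pair of pants with $S^1$ makes $V=W(S^1\times S^1)$ a commutative algebra. The exterior of an oriented framed knot in $Y$ gives an element of $V$, the meridian being identified with the factor $S^1$. Connected sum of knots corresponds to the product of $V$. Let $t\in V$ come from the unknot with framing $1$ in $S^3$. Let $w_k\in V$ come from the $0$-framed unknot with one $k$-clasp, after surgery on the $k+1$ added circles. These circles form a trivial link, so this knot lies in a connected sum of $k+1$ copies of $S^1\times S^2$.

The trace of multiplication by a knot exterior is computed by gluing it to the product of a one-holed torus with $S^1$. This product is the exterior of the unknot with one handle. Gluing two knot exteriors in this way gives the surgery on the connected sum of the knots. Therefore
$$
W(M_{a,u,v})=\Tr\bigl(t^aw_2^uw_4^v\mid V\bigr).
$$
This is the sum of $x^ay^uz^v$ over the joint eigenvalues $(x,y,z)$ of $t,w_2,w_4$, counted with their algebraic multiplicities.

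We exhibit one joint eigenvalue. Let $o\in V$ be the vector of the solid torus in which the factor $S^1$ bounds a disk. It is nonzero because $W(S^3)\neq0$. Glue this solid torus to one boundary component of the product of a pair of pants with $S^1$. The result is the connected sum of two such solid tori. Gluing the exterior of a knot in $Y$ to one of them gives back $Y$. Hence this exterior multiplies $o$ by $\Delta W(Y)$, and
$$
t\,o=o,\qquad w_2\,o=\Delta^3o,\qquad w_4\,o=\Delta^5o .
$$
By \eqref{eq-W} and linear independence, some simple $X\in\zz_1$ has $(\theta_X,\lambda_2(X),\lambda_4(X))=(1,\Delta^3,\Delta^5)$. By \eqref{eq-detect} it is special of sign $+1$, and Claim~\ref{claim-split} gives (ii).

\emph{(ii)$\Leftrightarrow$(iii).} Condition (iii) implies (ii) by (F1) and (F4). Assume (ii), and let $m$ be special of sign $+1$. Replacing $m$ by $J\otimes m$ if necessary, we may assume that $d_m=1$. Then $\un\oplus m$ is an \'etale algebra in $\zz$ with trivial twist.

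If the object of $\widetilde\dd$ underlying $m$ is not the unit, then the modules over $\un\oplus m$ in $\widetilde\dd$ form a fusion category. It inherits the spherical structure because $d_m=1$. By (F2) and Claim~\ref{claim-split}, its center is $\bb\simeq Z(\dd)$, and (F4) gives (iii). Otherwise, the half-braiding of $m$ is a $\ZZ/2$-grading of $\widetilde\dd$ in which $J$ is odd. The even part is a spherical category equivalent to $\dd$. \qed

\subsection{Remark}
Two questions are left open. First, we know of no closed manifold on which the invariants of a fusion category depend on the spin structure. By Theorem~\ref{thm-criterion}(a), such an example exists exactly when some center has no ribbon structure with real Gauss sum. Second, for nontrivial $\chi$, Theorem~\ref{thm-criterion}(b) applied to $\cc^1_1$ gives a necessary condition for the invariants of $\cc$ to come from an oriented HQFT. We have not proved a necessary and sufficient condition in that case.

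\end{document}
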